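\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mb}{\mathbb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the domination theorem for $n$-Fuchsian fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai and Li proved that an $n$-Fuchsian representation strictly dominates every other representation in its Hitchin fiber, apart from its central twists. We give a short proof of their theorem, including the rigidity statement. The algebraic part reduces to Bessel's inequality for three orthogonal matrices. The analytic part is one Bochner identity for a smooth function on the whole surface, and it yields both the domination and the equality case.
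\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $n\geq 2$ and a closed Riemann surface $\Sigma$ of genus at least $2$, with fundamental group $\pi_1$. By the work of Hitchin \cite{Hitchin}, Simpson \cite{Simpson88}, Corlette \cite{Corlette} and Donaldson \cite{Donaldson}, a reductive representation $\rho:\pi_1\to SL(n,\mb C)$ determines a polystable Higgs bundle $(E,\phi)$ over $\Sigma$ and a $\rho$-equivariant harmonic map $f:\tilde\Sigma\to X=SL(n,\mb C)/SU(n)$. The Hitchin fibration records only the characteristic polynomial of $\phi$. One would like to know how large $f$ and $\rho$ can be once this polynomial is fixed.

Deroin and Tholozan \cite{DT} settled the case $n=2$. Refining an argument of Sampson \cite{Sampson}, they compared $f$ with the harmonic diffeomorphism onto $\mb H^2$ that has the same Hopf differential. Li \cite{LiNil} treated the nilpotent cone for every $n$, and Dai and Li \cite{DL} treated all $n$-Fuchsian fibers. The theorem of Dai and Li is the subject of this article. We keep the comparison map of \cite{DT,DL}, but replace each of the three parts of the proof in \cite{DL}: the matrix inequality, the comparison of energy densities, and the rigidity.

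\subsection{Main result}
Let $\tau_n:SL(2,\mb C)\to SL(n,\mb C)$ be the irreducible representation. For a Fuchsian representation $j:\pi_1\to SL(2,\mb R)$, the composition $\tau_n\circ j$ is called \emph{$n$-Fuchsian}, and so is its Hitchin fiber.

We give $X$ the invariant metric $g_X$ that equals $2\tr(AB)$ on trace-free Hermitian matrices. With this normalization $\mb H^2=SL(2,\mb R)/SO(2)$ has curvature $-1$. Put $g_f=f^*g_X$. The energy density $e(f)$ is half the trace of $g_f$ with respect to a fixed conformal metric on $\Sigma$, and the energy $E(f)$ is its integral. The translation length spectrum and the entropy are
\[
l_\rho(\gamma)=\inf_{p\in X}d(p,\rho(\gamma)p)\quad(\gamma\neq 1),\qquad
h(\rho)=\limsup_{R\to\infty}\frac1R\log\#\{[\gamma]: l_\rho(\gamma)\leq R\},
\]
where $[\gamma]$ runs over the nontrivial conjugacy classes of $\pi_1$. The value $h(\rho)=+\infty$ is allowed.

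\begin{thm}[Dai--Li {\cite[Theorem 1.1]{DL}}]\label{main}
Let $j$ be Fuchsian, and let $\rho$ be a reductive representation in the Hitchin fiber of $\tau_n\circ j$ over $\Sigma$. Assume that $\rho$ is not conjugate to $(\tau_n\circ j)\cdot\mu$ for any homomorphism $\mu$ from $\pi_1$ to the center of $SL(n,\mb C)$. Then
\begin{enumerate}
\item $e(f)<e(f_{\tau_n\circ j})$ at every point;
\item $g_f<g_{f_{\tau_n\circ j}}$ at every point;
\item $l_\rho<\lambda\cdot l_{\tau_n\circ j}$ for some constant $0<\lambda<1$;
\item $E(f)<E(f_{\tau_n\circ j})$;
\item $h(\rho)>h(\tau_n\circ j)=\sqrt{\frac{6}{n^3-n}}$.
\end{enumerate}
\end{thm}

\begin{rem}
The center acts trivially on $X$. Hence the excluded representations $(\tau_n\circ j)\cdot\mu$ share the harmonic map and the length spectrum of $\tau_n\circ j$.
\end{rem}

\subsection{Key steps}
The first step is a sharp lower bound for $|[A,A^*]|$ when the eigenvalues of $A$ are equally spaced (Proposition \ref{matrix}). This bound is due to Dai and Li. They deduce it from an extension of a theorem of Ness \cite{Ness}, by analyzing a function on an adjoint orbit at its critical points, near its singular set, and at infinity. We put $A$ in triangular form and project $[A,A^*]$ onto three orthogonal directions. The diagonal direction alone gives Henrici's bound on the departure from normality \cite{Henrici}. The use of the off-diagonal directions is in the spirit of Simpson's main estimate \cite{Simpson90}. We observe that the three projections add up to exactly the sharp bound.

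The second step is the comparison. In \cite{DT,DL} it takes place on the set where $f$ is an immersion, and it goes through the Gauss equation and the curvature of $g_f$. We work instead with the function
\[
v=\frac{e(f)-e(f_{\tau_n\circ j})}{\operatorname{Jac}(f_{\tau_n\circ j})},
\]
which is smooth on all of $\Sigma$. It satisfies an inequality of the form $\triangle v\geq cv$ with $c\geq0$ (Lemma \ref{bochner}). Non-immersed points, zeros of the Hopf differential and the nilpotent cone need no separate treatment. If equality holds, the square term in the Bochner identity vanishes, and this directly produces a flat Lie algebra homomorphism intertwining $j$ and $\rho$. In particular, we never need the equality case of the matrix inequality.

The function $v$ has a classical relative. Where $v<0$, the graph of $f\circ f_j^{-1}$ is spacelike in a pseudo-Riemannian product $\mb H^2\times X$, and $-1/v$ is the Jacobian of its projection to $\mb H^2$. The Laplacian of this Jacobian is a standard tool for spacelike graphs; see Li and Salavessa \cite{LS}. Unlike that Jacobian, $v$ can be used before the graph is known to be spacelike.

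\subsection{Organization}
Section \ref{algebra} proves the matrix inequality. Section \ref{domination} fixes the notation and reduces Theorem \ref{main} to Proposition \ref{key}, which is proved in Section \ref{proofkey}. No result of \cite{DT}, \cite{LiNil} or \cite{DL} is used.

\section{A sharpening of Henrici's inequality}\label{algebra}

For $r\geq1$, set
\[
x_r=\operatorname{diag}(r-1,r-3,\dots,1-r),\qquad m_r=\tr(x_r^2)=\frac{r^3-r}{3}.
\]
On $r\times r$ matrices with $r\geq 2$, we always use the normalized Hermitian product
\[
\ip AB=\frac1{m_r}\tr(AB^*),\qquad |A|^2=\ip AA .
\]
Thus $|x_r|=1$ and $\ip{A^*}{B^*}=\overline{\ip AB}$. By the cyclic invariance of the trace,
\begin{equation}\label{cyclic}
\ip{[A,A^*]}{Y^*}=\ip{[Y,A]}{A}\qquad\text{for all } A,Y.
\end{equation}

\begin{prop}\label{matrix}
If $A\in sl(n,\mb C)$ has eigenvalues $t(n-1),t(n-3),\dots,t(1-n)$ for some $t\in\mb C$, then
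\[
|[A,A^*]|^2\geq 4\big(|A|^4-|t|^4\big).
\]
\end{prop}

\begin{proof}
Write $x=x_n$ and $M=[A,A^*]$. By Schur's triangularization theorem, after a unitary conjugation we have $A=tx+N$ with $N$ strictly upper triangular. The matrices $x,N,N^*$ are mutually orthogonal, and $|A|^2=|t|^2+|N|^2$. If $N=0$, both sides of the inequality vanish, so assume $N\neq0$. Put
\[
s=\ip{[x,N]}{A}=\ip{[x,N]}{N}=\frac1{m_n}\sum_{i<k}2(k-i)|N_{ik}|^2\geq 2|N|^2 .
\]
Since $[x,A]=[x,N]$ and $[N,A]=-t[x,N]$, Equation \eqref{cyclic} and $M=M^*$ give
\[
\ip Mx=s,\qquad \ip M{N^*}=-ts,\qquad \ip MN=-\bar ts .
\]
By Bessel's inequality,
\[
|M|^2\geq s^2+\frac{2|t|^2s^2}{|N|^2}\geq 4|N|^4+8|t|^2|N|^2=4\big(|A|^4-|t|^4\big).\qedhere
\]
\end{proof}

\section{Domination results}\label{domination}

\subsection{Harmonic bundles and the Hitchin fiber}\label{setup}
We collect the standard facts that we use; see \cite{LiSurvey} for an exposition.

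Equip $(E,\phi)$ with a harmonic metric. Let $\nabla$ be the Chern connection and $*$ the adjoint. The connection $\nabla+\phi+\phi^*$ is flat with holonomy $\rho$, and $g_f=2\tr\big((\phi+\phi^*)^2\big)$. In a local coordinate $z$, write
\[
\phi=\Phi\,dz,\qquad M=[\Phi,\Phi^*],\qquad \ep=|\Phi|^2 .
\]
The holomorphicity of $\phi$ and the Hitchin equation $F_\nabla+[\phi,\phi^*]=0$ give
\begin{equation}\label{hitchin}
\nabla_{\bar z}\Phi=0,\qquad \nabla_{\bar z}\nabla_z\Phi=[M,\Phi].
\end{equation}
Since $\nabla$ is unitary, $\nabla_{\bar z}(Y^*)=(\nabla_zY)^*$ and $\partial_z\ip Y{Y'}=\ip{\nabla_zY}{Y'}+\ip Y{\nabla_{\bar z}Y'}$ for all sections $Y,Y'$ of $\operatorname{End}E$.

By Hitchin \cite{Hitchin}, the Fuchsian representation $j$ corresponds to
\[
(E_0,\phi_0)=\Big(K_\Sigma^{\frac12}\oplus K_\Sigma^{-\frac12},\begin{pmatrix}0&q\,dz^2\\1&0\end{pmatrix}\Big)
\]
for some square root of $K_\Sigma$ and some holomorphic quadratic differential $q\,dz^2$. Its harmonic metric is diagonal, and its harmonic map $f_j:\tilde\Sigma\to\mb H^2$ is a diffeomorphism \cite{Sampson,SY}. Define $\Phi_0,M_0,\ep_0$ as above, using the normalization $m_2=2$.

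The representation $\tau_n\circ j$ corresponds to $\operatorname{Sym}^{n-1}(E_0,\phi_0)$. So the hypothesis of Theorem \ref{main} says that at each point $\Phi$ has eigenvalues $t(n-1),\dots,t(1-n)$, where $t^2=q$. Together with Proposition \ref{matrix}, this gives
\begin{equation}\label{fiber}
\ip\Phi{\Phi^*}=q=\ip{\Phi_0}{\Phi_0^*},\qquad |M|^2\geq4\big(\ep^2-|q|^2\big).
\end{equation}

Invariant bilinear forms on $sl(2,\mb C)$ are proportional, and $d\tau_r(x_2)=x_r$. Hence
\begin{equation}\label{index}
\tr\big(d\tau_r(Y)\,d\tau_r(Y')\big)=\frac{m_r}{2}\tr(YY')\qquad\text{for }Y,Y'\in sl(2,\mb C),\ r\geq1 .
\end{equation}
So the totally geodesic embedding $\bar\tau_n:\mb H^2\to X$ induced by $\tau_n$ multiplies lengths by $c_n=\sqrt{m_n/2}$. Since $f_{\tau_n\circ j}=\bar\tau_n\circ f_j$, we obtain
\begin{equation}\label{metrics}
\begin{aligned}
g_f&=2m_n\big(q\,dz^2+2\ep\,|dz|^2+\bar q\,d\bar z^2\big),\\
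g_{f_{\tau_n\circ j}}=c_n^2\,g_{f_j}&=2m_n\big(q\,dz^2+2\ep_0\,|dz|^2+\bar q\,d\bar z^2\big).
\end{aligned}
\end{equation}
The second form is positive definite, that is, $\ep_0>|q|$. Set
\[
J=\sqrt{\ep_0^2-|q|^2}>0,\qquad v=\frac{\ep-\ep_0}{J}.
\]
A change of coordinate multiplies $\ep$, $\ep_0$ and $J$ by the same positive factor. Therefore $v$ is a smooth function on $\Sigma$.

\subsection{Domination in $n$-Fuchsian fibers}
The theorem follows from the next proposition, whose proof occupies Section \ref{proofkey}.

\begin{prop}\label{key}
Either $v<0$ everywhere on $\Sigma$, or $\rho$ is conjugate to $(\tau_n\circ j)\cdot\mu$ for a homomorphism $\mu$ from $\pi_1$ to the center of $SL(n,\mb C)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{key} we have $\ep<\ep_0$ everywhere. So (2) follows from \eqref{metrics}. Taking the trace gives (1), and integrating gives (4).

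For (3) we argue as in \cite{DT}. By (2) and the compactness of $\Sigma$, there is $0<\lambda_0<1$ with $g_f\leq\lambda_0^2c_n^2\,g_{f_j}$. The $(j,\rho)$-equivariant map $f\circ f_j^{-1}:\mb H^2\to X$ is then $\lambda_0c_n$-Lipschitz, so $l_\rho\leq\lambda_0c_nl_j$. For $\gamma\neq1$, the embedding $\bar\tau_n$ sends the axis of $j(\gamma)$ to a geodesic along which $\tau_n(j(\gamma))$ translates by $c_nl_j(\gamma)$. In a Hadamard manifold, a translated geodesic realizes the translation length \cite[II.6.8]{BH}. Hence $l_{\tau_n\circ j}=c_nl_j>0$, and (3) holds for any $\lambda\in(\lambda_0,1)$.

Finally, $h(j)=1$ by the prime geodesic theorem \cite{Huber}. So $h(\tau_n\circ j)=1/c_n=\sqrt{6/(n^3-n)}$. By (3), $h(\rho)\geq\lambda^{-1}h(\tau_n\circ j)$, which proves (5).
\end{proof}

\section{Proof of Proposition \ref{key}}\label{proofkey}

\subsection{A Bochner identity}
The Gram determinant of $\Phi_0,\Phi_0^*$ is $J^2>0$, so they form a frame of the bundle of off-diagonal endomorphisms of $E_0$. The Chern connection preserves this bundle, because the metric is diagonal. Hence there are smooth local functions $a,b$ such that
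\[
\nabla_z\Phi_0=a\Phi_0+b\Phi_0^* .
\]
We measure the failure of $\Phi$ to satisfy the same equation by
\[
B=\nabla_z\Phi-a\Phi-b\Phi^* .
\]

\begin{lem}\label{bochner}
We have
\begin{align}
\nabla_{\bar z}B&=[M,\Phi]-4\ep_0\Phi+4q\Phi^*-bB^*,\label{dB}\\
Jv_{z\bar z}&=|B|^2+|M|^2-4\big(\ep\ep_0-|q|^2\big).\label{lap}
\end{align}
\end{lem}

\begin{proof}
Differentiating $\ep=\ip\Phi\Phi$ and $q=\ip\Phi{\Phi^*}$ gives $\ep_z=\ip{\nabla_z\Phi}{\Phi}$ and $q_z=2\ip{\nabla_z\Phi}{\Phi^*}$. Also $\nabla_{\bar z}\Phi^*=(\nabla_z\Phi)^*=B^*+\bar a\Phi^*+\bar b\Phi$. Using \eqref{hitchin}, we find
\begin{align}
\ip B\Phi&=\ep_z-a\ep-b\bar q,\qquad \ip B{\Phi^*}=\tfrac12q_z-aq-b\ep,\label{pair}\\
\nabla_{\bar z}B&=[M,\Phi]-(a_{\bar z}+|b|^2)\Phi-(b_{\bar z}+\bar ab)\Phi^*-bB^*.\label{raw}
\end{align}
The same computation applies to $(E_0,\phi_0)$, with the same $a,b,q$ and with $B$ replaced by $0$. We now compare the two.

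For trace-free $2\times2$ matrices we have $AC+CA=\tr(AC)I$, and hence $[[A,C],A]=2\tr(AC)A-2\tr(A^2)C$. In particular,
\begin{equation}\label{rank2}
[M_0,\Phi_0]=4\ep_0\Phi_0-4q\Phi_0^* .
\end{equation}
So \eqref{raw} for $E_0$ says that $a_{\bar z}+|b|^2=4\ep_0$ and $b_{\bar z}+\bar ab=-4q$. This proves \eqref{dB}.

Next, \eqref{pair} for $E_0$ says that $(\ep_0)_z=a\ep_0+b\bar q$ and $\frac12q_z=aq+b\ep_0$. Since $q$ is holomorphic, it follows that $JJ_z=\ep_0(\ep_0)_z-\frac12\bar qq_z=aJ^2$, that is, $J_z=aJ$. Subtracting the two versions of \eqref{pair} gives
\begin{equation}\label{grad}
\ip B\Phi=(Jv)_z-aJv=Jv_z,\qquad \ip B{\Phi^*}=-bJv .
\end{equation}
Apply $\partial_{\bar z}$ to the first of these equations:
\[
Jv_{z\bar z}+\bar aJv_z=\ip{\nabla_{\bar z}B}{\Phi}+\ip B{\nabla_z\Phi}.
\]
We have $\ip{[M,\Phi]}\Phi=|M|^2$ by \eqref{cyclic}, and $\ip{B^*}\Phi=-\bar bJv$ by \eqref{grad}. So \eqref{dB} and \eqref{grad} give
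\begin{align*}
\ip{\nabla_{\bar z}B}{\Phi}&=|M|^2-4\ep_0\ep+4|q|^2+|b|^2Jv,\\
\ip B{\nabla_z\Phi}&=|B|^2+\bar aJv_z-|b|^2Jv .
\end{align*}
Adding these two equations proves \eqref{lap}.
\end{proof}

\subsection{Energy density}

\begin{lem}\label{dichotomy}
Either $v<0$ everywhere, or $v\equiv0$ and $B\equiv0$ in every coordinate chart.
\end{lem}

\begin{proof}
By \eqref{lap} and the inequality in \eqref{fiber},
\begin{equation}\label{ineq}
Jv_{z\bar z}\geq|B|^2+4\ep(\ep-\ep_0)=|B|^2+4\ep Jv .
\end{equation}
In particular $v_{z\bar z}\geq4\ep v$, and $\ep\geq0$. The strong maximum principle \cite[Theorem 3.5]{GT} says that a solution of such an inequality on a connected surface is constant if it attains a nonnegative maximum. So if $\max_\Sigma v\geq0$, then $v$ is a nonnegative constant, and $\ep\geq\ep_0>0$. The left side of \eqref{ineq} is then zero, which forces $v=0$ and $B=0$.
\end{proof}

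\subsection{Rigidity}
Together with Lemma \ref{dichotomy}, the following lemma proves Proposition \ref{key}.

\begin{lem}
If $v\equiv0$ and $B\equiv0$, then $\rho$ is conjugate to $(\tau_n\circ j)\cdot\mu$ for a homomorphism $\mu$ from $\pi_1$ to the center of $SL(n,\mb C)$.
\end{lem}

\begin{proof}
The endomorphism $M_0$ is diagonal, and it is nowhere zero by \eqref{rank2}. So $\Phi_0,\Phi_0^*,M_0$ form a frame of $sl(E_0)$. Define a complex linear bundle map
\[
\iota:sl(E_0)\to sl(E),\qquad \Phi_0\mapsto\Phi,\quad\Phi_0^*\mapsto\Phi^*,\quad M_0\mapsto M .
\]
It does not depend on the coordinate $z$.

Step 1: $\iota$ is a Lie algebra homomorphism on each fiber. Since $B=0$, Equation \eqref{dB} reads $[M,\Phi]=4\ep_0\Phi-4q\Phi^*$. This is the same relation as \eqref{rank2}. Taking adjoints, $[M,\Phi^*]$ and $[M_0,\Phi_0^*]$ also have the same coefficients. The remaining bracket is $[\Phi,\Phi^*]=M$.

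Step 2: $\iota$ is flat. Both $\Phi$ and $\Phi_0$ solve $\nabla_zY=aY+bY^*$ and $\nabla_{\bar z}Y=0$. By taking adjoints and applying the Leibniz rule, we see that $\iota$ intertwines the Chern connections. By Step 1 it also intertwines $\ad\phi_0+\ad\phi_0^*$ with $\ad\phi+\ad\phi^*$, and hence it intertwines the flat connections. At a base point, it is therefore a homomorphism $\iota:sl(2,\mb C)\to sl(n,\mb C)$ such that
\begin{equation}\label{intertwine}
\iota\circ\Ad_{j(\gamma)}=\Ad_{\rho(\gamma)}\circ\,\iota\qquad\text{for all }\gamma\in\pi_1 .
\end{equation}

Step 3: $\iota$ is irreducible. Let $n_1,\dots,n_k$ be the dimensions of its irreducible summands. Applying \eqref{index} to each summand, with $Y=\Phi_0$ and $Y'=\Phi_0^*$, gives $m_n\ep=(m_{n_1}+\dots+m_{n_k})\ep_0$. Since $\ep=\ep_0>0$ and $\sum n_i=n$, we obtain $\sum n_i^3=n^3$. This is possible only for $k=1$.

After conjugating $\rho$, we may thus assume that $\iota=d\tau_n$. By \eqref{intertwine}, the matrix $\mu(\gamma)=\tau_n(j(\gamma))^{-1}\rho(\gamma)$ commutes with the image of $d\tau_n$. By Schur's lemma it is scalar, so it lies in the center of $SL(n,\mb C)$. It follows that $\mu$ is a homomorphism and that $\rho=(\tau_n\circ j)\cdot\mu$.
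\end{proof}

\end{document}
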